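\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A Lehmer-type theorem]{On a Lehmer-type theorem for fundamental Fourier coefficients of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F30, 11F46, Secondary 11F50, 11E45}
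\keywords{Fourier coefficients, Siegel modular forms, fundamental discriminant, genus, Koecher--Maa{\ss} series, nonvanishing}

\begin{abstract}
Let $F$ be a Siegel cusp form of degree $n\ge 600$ and even weight $k>n$ which is almost tempered at one prime. Suppose that the weighted sum of its Fourier coefficients over one genus of odd, square-free discriminant is non-zero. We prove that $F$ has a non-zero Fourier coefficient of discriminant $d$ for all but $O((\log X)^C)$ of the odd fundamental $d\le X$. Given a zero-free half-plane for Dirichlet $L$-functions, there are only finitely many exceptions, and every large fundamental genus prime to the given one carries a non-zero coefficient. The proof shows that the average of the Fourier--Jacobi coefficients of $F$ over a genus is close to an explicit sum of Poincar\'e series. Hecke eigenforms satisfying the hypotheses exist in every large even weight.
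\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Siegel cusp form is where its Fourier coefficients can vanish. Let $S^n_k$ be the space of cusp forms of weight $k$ on $\Sp(n,\Z)$, and write $F\in S^n_k$ as
\[ F(Z)=\sum_{T\in\Lambda_n^+}a_F(T)\,e(\tr TZ), \]
where $\Lambda_n^+$ is the set of positive definite half-integral matrices of size $n$. The discriminant $d_T$ is $\det(2T)$ for even $n$ and $\frac12\det(2T)$ for odd $n$. We call $T$, or its genus, \emph{fundamental} if $d_T$ is odd and square-free. We call $d\ge1$ \emph{admissible} if it is odd and square-free and, for even $n$, satisfies the necessary congruence $d\equiv(-1)^{n/2}\bmod 4$.

Saha \cite{Sa} showed in degree $2$ that infinitely many admissible $d$ occur in the support of a non-zero $F$. B\"ocherer and Das \cite{BD} extended this to all degrees. They found $\gg X(\log X)^{-1/2}$ such $d\le X$ for odd $n$, and $\gg X^{5/8-\ve}$ for even $n$. Since then J\"a\"asaari, Lester and Saha \cite{JLS} have reached $X^{1-\ve}$ in degree $2$, and Narahara \cite{Na} has treated prime discriminants in odd degree for all weights and for congruence subgroups; see also \cite{DS}. These bounds allow the set of missing discriminants,
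\[ \mk E_F(X):=\{d\le X \text{ admissible}\mid a_F(T)=0\text{ for all $T$ with }d_T=d\}, \]
to have density one.

One would really like to know whether this set is \emph{finite}. For $n=1$ this is a form of Lehmer's problem. For an Ikeda lift \cite{Ik} it asks that all but finitely many quadratic twists in a family of $L$-functions be non-zero at the centre. In this paper we show that the question becomes tractable in large degree, for forms which are far from being lifts.

We say that $F$ is \emph{almost tempered at the prime $p$} if it is a linear combination of Hecke eigenforms whose Satake parameters $\alpha_1,\dots,\alpha_n$ at $p$ satisfy $p^{-1}\le|\alpha_i|\le p$. The Ramanujan bound would be $|\alpha_i|=1$. For even $k$ and a genus $\mc T$ put
\[ B_F(\mc T):=\sum_{T\in\mc T/\GL(n,\Z)}\frac{a_F(T)}{\#\mathrm{Aut}(T)} . \]
These sums make up the Koecher--Maa{\ss} series of $F$. Finally, consider the statement
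\begin{itemize}
\item[(Z)] \emph{there is $\sigma<1$ such that no Dirichlet $L$-function vanishes in $\Re(s)>\sigma$.}
\end{itemize}

\begin{thm}\label{main}
Let $n\ge600$, let $k>n$ be even, and let $F\in S^n_k$ be almost tempered at some prime. Suppose that $B_F(\mc T_0)\ne0$ for one fundamental genus $\mc T_0$, of discriminant $d_0$.
\begin{enumerate}
\item[(a)] There is $C=C(F)$ such that $\#\mk E_F(X)\ll_F(\log X)^{C}$.
\item[(b)] If \textup{(Z)} holds, then $\#\mk E_F(X)$ is bounded. Moreover, every fundamental genus whose discriminant $d$ is sufficiently large and prime to $d_0$ contains a $T$ with
\[ |a_F(T)|\gg_F d^{\,k/2-(n+2)/4}. \]
\end{enumerate}
\end{thm}

Proofs of the Riemann hypothesis for Dirichlet $L$-functions, which is much stronger than (Z), appeared in 2026; see \cite{ERH} and the references in \cite[\S1]{WY}. Granting them, part (b) needs no extra assumption. We have not checked those proofs, and so we keep (Z) visible. Part (a) does not use it.

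The hypothesis on $\mc T_0$ concerns a single finite sum. We expect it to hold for a typical eigenform, but we cannot prove it for all of them. We do prove the following.

\begin{thm}\label{exist}
Let $\mc T_0$ be a fundamental genus of rank $n\ge3$ and discriminant $d_0$, and let $p\nmid 2d_0$. For every sufficiently large even $k$ there is a Hecke eigenform $F\in S^n_k$ which is almost tempered at $p$ and has $B_F(\mc T_0)\neq0$.
\end{thm}

The proof of Theorem~\ref{main} has an algebraic part (\emph{part A}) and an analytic part (\emph{part B}).

\subsection*{The steps of part A}
\subsubsection*{Step 1} We average the theta components of the Fourier--Jacobi coefficients of $F$ over a whole genus of indices, of rank $n-1$ and discriminant $N$. The result is a vector-valued elliptic cusp form. Its $d$-th coefficient $g(d)$ is a weighted mean of the normalized $a_F(T)$ over one genus of discriminant $d$.

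\subsubsection*{Step 2} We bound the weights in this mean, and show that they become uniform when $d$ is fixed and $N\to\infty$. For suitable $N$ the coefficient $g(d_0)$ therefore stays away from zero.

\subsubsection*{Step 3} We factor the relevant Kloosterman sums into cosines, one for each prime dividing $N$.

\subsection*{The steps of part B}
\subsubsection*{Step 1} The main estimate is $g(d)\ll d^{-11/4}$ for all $d\le N$, uniformly in $N$ (Proposition~\ref{decay}). The saving that we obtain from temperedness has an exponent linear in $n$, while all our losses have bounded exponents. This is why $n$ is large.

\subsubsection*{Step 2} It follows that the averaged form is close to a sum of Poincar\'e series of small index. This expresses $g(d)$ for $d\asymp N^2$ in terms of the first few coefficients (Proposition~\ref{formula}).

\subsubsection*{Step 3} Given $d$, we choose $N\asymp\sqrt d$ with many prime factors, in such a way that one group of terms in this expression dominates (Proposition~\ref{choice}).

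\medskip
We mention two points of comparison with earlier work.

(i) The papers cited above pass to degree one through a fixed Fourier--Jacobi coefficient. For that single elliptic form, finiteness of the exceptional set is again a problem of Lehmer's type. We use the same theta decomposition, but the index grows with $d$ and runs through a genus.

(ii) Several devices are borrowed. Smoothing a period along a subgroup that preserves it is Venkatesh's method \cite{Ve}. Poincar\'e series of matrix index were used for upper bounds by B\"ocherer and Kohnen \cite{BK}. Bounding an exponential sum from below through the separate equidistribution of its prime factors goes back to Michel \cite{Mi}. The large sieve is used in (a) as in Linnik's work on the least non-residue.

\section{Notation and preliminaries}

\subsection{Lattices}\label{lat}
We put $e(x)=\exp(2\pi ix)$ and $T[g]=g^tTg$, and $\omega(N)$ is the number of prime factors of $N$. Implied constants may depend on $F$, $p$, $\mc T_0$ and $\ve$.

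Lattices are even and positive definite, with bilinear form $(x,y)$ and quadratic form $Q(x)=(x,x)/2$. We identify the class of $T$ with that of the lattice $L$ with Gram matrix $2T$. We write $d_L=d_T$, $o(L)=\#\mathrm{Aut}(L)$, $L_\ell=L\otimes\Z_\ell$, and $L^\#$ for the dual lattice. Sums over lattices run over isometry classes.

Let $L$ be fundamental. We use the following standard facts (\cite{Ki}, \cite[\S2.4]{BD}). The lattice $L$ is maximal, so its genus is determined by $L\otimes\Q$. If $\ell\nmid d_L$, then $L_\ell$ is determined by its rank and by $d_L$ modulo squares of units, and it is an orthogonal sum of hyperbolic planes and a lattice of rank at most $2$. If $\ell\mid d_L$, then $L_\ell$ is determined by these data and its discriminant form. The Minkowski--Siegel formula \cite{CS} gives, for a fundamental genus $\mc M$ of rank $n-1$ and discriminant $N$,
\begin{equation}\label{mass}
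\mass(\mc M):=\sum_{M\in\mc M}o(M)^{-1}\asymp 2^{-\omega(N)}N^{n/2-1}.
\end{equation}

\subsection{Siegel modular forms}\label{smf}
As $k$ is even, $a_F(T)=a_F(L)$ depends only on the class of $L$. We normalize by
\[ \kappa:=k-\tfrac{n-1}2,\qquad b(L):=a_F(L)\,d_L^{-(\kappa-1)/2},\qquad \beta(\mc T):=\frac1{\mass(\mc T)}\sum_{L\in\mc T}\frac{b(L)}{o(L)}. \]
Let $\|F\|_2$ and $\|F\|_\infty$ be the norms of $|F(Z)|\det Y^{k/2}$ for the invariant probability measure. Right translation of the adelic lift gives an action of $\Sp(n,\Q_p)$ on cusp forms of $p$-power level, which preserves both norms. For symmetric $X$, the element $\mathbf n(X)=\begin{psmallmatrix}1&X\\0&1\end{psmallmatrix}$ multiplies the $T$-th coefficient by $\psi(\tr TX)$, where $\psi$ is a character of $\Q_p$ with kernel $\Z_p$. Let $\mathbf m(u)=\mathrm{diag}(u,u^{-t})$ with $\det u\in\Z_p^\times$. The $T$-th coefficient of $\mathbf m(u)F$ is $a_F(L')$, where $L'\subset(\Q^n,T)$ equals $u\Z_p^n$ at $p$ and is standard elsewhere; it is $0$ if $L'$ is not even.

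If $F$ is an eigenform, then $\langle gF,F\rangle=\phi(g)\|F\|_2^2$, where $\phi$ is the zonal spherical function with parameters $\alpha_i$. Let $\Xi$ be the one with all $\alpha_i=1$, and let $\|g\|$ be the largest $p$-adic absolute value of an entry of $g$. The integral formula for $\phi$ (see \cite{Mac}) gives
\begin{equation}\label{sph}
|\phi(g)|\le\|g\|^n\,\Xi(g)\qquad\text{if } p^{-1}\le|\alpha_i|\le p\text{ for all }i.
\end{equation}
For the unipotent radical $\mc U$ of the standard Borel subgroup we have Harish-Chandra's estimate \cite[Prop.~II.4.5]{Wa}
\begin{equation}\label{HC}
\sum_{g\in\mc U(\Q_p)/\mc U(\Z_p),\ \|g\|\le x}\Xi(g)\ll x^\ve .
\end{equation}

\subsection{Jacobi forms}\label{jac}
Let $\mc M$ be a fundamental genus of rank $n-1$ and discriminant $N$. Put $N'=N$ for odd $n$ and $N'=4N$ for even $n$. The discriminant form $A\cong M^\#/M$ of $M\in\mc M$ has order $N$ or $2N$ respectively. Put
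\[ S_d:=\{\mu\in A\mid Q(\mu)\equiv-d/N'\bmod1\},\qquad \mk e_d:=\sum_{\mu\in S_d}\mathbf e_\mu\in\mathbf C[A]. \]
We say that $\mc M$ \emph{admits} $d\geq1$ if $S_d\ne\emptyset$. In that case $S_d$ is a single orbit under the sign changes at the primes dividing $N$, and $\#S_d=2^{\omega(N/(N,d))}$.

For $M\in\mc M$ and $\mu\in M^\#/M$ with $Q(\mu)\equiv-d/N'$, define
\[ L(M,\mu,d):=M+\Z(\mu+z),\qquad\text{where } z\perp M,\quad Q(z)=d/N'. \]
This is a lattice of rank $n$ and discriminant $d$. Since $\mu$ is locally unique up to sign, all these lattices lie in one genus $\mc T(\mc M,d)$. The theta components of the $M$-th Fourier--Jacobi coefficient of $F$ are
\[ h_{M,\mu}(\tau)=\sum_d a_F(L(M,\mu,d))\,e(d\tau/N'). \]
They form a cusp form of weight $\kappa$ for the dual Weil representation $\rho$ of $M^\#/M$, which is unitary (\cite{Zi}, \cite[\S2.3, \S4]{BD}).

The Poincar\'e series for $\rho$ with seed $d'^{(\kappa-1)/2}e(d'\tau/N')\mk e_{d'}$ is the cusp form
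\[ \mc P_{d'}=\sum_d\bigl(\delta_{d,d'}+\Delta(d',d)\bigr)d^{(\kappa-1)/2}e(d\tau/N')\,\mk e_d, \]
where (cf.\ \cite[Thm.~1.4]{Br})
\begin{equation}\label{Delta}
\Delta(d',d)=2\pi\sum_{c\ge1}H_c(d',d)\,J_{\kappa-1}\Bigl(\frac{4\pi\sqrt{dd'}}{cN'}\Bigr).
\end{equation}
Here, for any $\mu\in S_d$,
\[ H_c(d',d)=\frac{i^{-\kappa}}c\sum_{\gamma}e\Bigl(\frac{xd'+yd}{cN'}\Bigr)\langle\rho(\gamma)^{-1}\mk e_{d'},\mathbf e_\mu\rangle, \]
with one $\gamma=\begin{psmallmatrix}x&*\\c&y\end{psmallmatrix}\in\SL(2,\Z)$ for each $y\in(\Z/c)^\times$, lifted in the standard way to the metaplectic group.

\section{Part A: algebraic aspects}

\subsection{Step 1: Averaging over a genus of indices}
Suppose that $\mc M$ admits $d$. For $L\in\mc T(\mc M,d)$ put
\[ r(L):=\#\Bigl\{v\in L^\#\Bigm|(v,v)=\frac{\det M}{\det L}\Bigr\},\qquad w(L):=\frac{r(L)}{o(L)\mass(\mc M)\,\#S_d}, \]
and define
\[ g(d):=\sum_{L\in\mc T(\mc M,d)}w(L)\,b(L). \]
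If $\mc M$ does not admit $d$, put $g(d)=0$.

\begin{prop}\label{avg}
The weights $w(L)$ sum to $1$. They give the distribution of $L(M,\mu,d)$ when $M$ is chosen with probability proportional to $o(M)^{-1}$ and $\mu$ is chosen uniformly. Moreover
\[ h(\tau):=\sum_{d\ge1}g(d)\,d^{(\kappa-1)/2}e(d\tau/N')\,\mk e_d \]
is a cusp form of weight $\kappa$ for $\rho$.
\end{prop}

\begin{proof}
For $L=L(M,\mu,d)$, the vector $v=z/(z,z)$ is counted by $r(L)$. Conversely, let $v$ be counted by $r(L)$, and write $v=jv'$ with $v'$ primitive in $L^\#$. Then $L\cap v^\perp$ has determinant $(v',v')\det L=\det M/j^2$. As $\det M$ is square-free, $j=1$. By Witt's theorem $v^\perp\cong M\otimes\Q$, so $L\cap v^\perp\in\mc M$. We recover $\mu$ as the projection to $v^\perp$ of any $x\in L$ with $(x,v)=1$.

So the pairs $(M,\mu)$ and $(L,v)$ correspond bijectively, with the same automorphism groups. This proves the assertions on $w$. It follows that $h$ is the average of the forms $\sum_\mu h_{M,\iota(\mu)}\mathbf e_\mu$ over $M$ and over all isometries $\iota\colon A\to M^\#/M$.
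\end{proof}

\subsection{Step 2: The weights and their limit}

\begin{lem}\label{weights}
Suppose that $\mc M$ admits $d$. Uniformly in $\mc M$,
\begin{enumerate}
\item[(i)] $w(L)\,o(L)\ll d^{\,2-n/2+\ve}(1+d/N)^{n/2}$;
\item[(ii)] $g(d)=\beta(\mc T(\mc M,d))+O_d(N^{1-n/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{mass} we have $\mass(\mc M)\,\#S_d\gg N^{n/2-1}d^{-\ve}$. Let $\Theta(\tau)=\sum_{v\in L^\#}e(Q(v)\tau)\mathbf e_{v+L}$, with $\tau=x+iy$. Then $y^{n/4}\|\Theta(\tau)\|$ is invariant under $\SL(2,\Z)$. For $y\ge1/2$, Poisson summation gives
\[ \|\Theta(\tau)\|\le\sum_{v\in L^\#}e^{-\pi(v,v)/2}\ll\sqrt d\,\sum_{u\in L}e^{-2\pi(u,u)}\ll\sqrt d, \]
because distinct points of $L$ are at distance at least $\sqrt2$. Hence $y^{n/4}\|\Theta(\tau)\|\ll\sqrt d\,E(\tau,n/4)$ for all $\tau$, where $E$ is the real analytic Eisenstein series. The mean of $E(\tau,n/4)$ over $x$ is $\ll y^{n/4}+y^{1-n/4}$.

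Taking $y=1/\xi$, we see that the coefficient of $e(\xi\tau)$ in $\Theta$ has norm $\ll\sqrt d\,(1+\xi^{n/2-1})$. It has at most $2d$ components, and for some $\xi\asymp N/d$ their sum is $r(L)$. So $r(L)\ll d\,(1+(N/d)^{n/2-1})$, which gives (i).

For $L,L'$ in one genus, the theta series of $L^\#$ and $L'^\#$ differ by a cusp form of weight $n/2$. Hecke's bound gives $r(L)-r(L')\ll_dN^{n/4}$, and (ii) follows.
\end{proof}

\begin{lem}\label{suit}
Let $\mc T$ be a fundamental genus of rank $n$ and discriminant $d$. There is an integer $\nu_{\mc T}$ prime to $d$ with the following property. Suppose that $N\geq1$ is square-free, that $N\equiv(-1)^{\lfloor(n-1)/2\rfloor}\bmod4$, and that $N\nu_{\mc T}$ is the square of a unit modulo $d$. Then there is a unique fundamental genus $\mc M$ of discriminant $N$ with $\mc T(\mc M,d)=\mc T$.
\end{lem}

We call such $N$ \emph{suitable} for $\mc T$.

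\begin{proof}
Let $L\in\mc T$. Let $Q^*$ be the form $dQ$ (for even $n$) or $4dQ$ (for odd $n$) on $L^\#$. By \cite[\S2.4]{BD} it is integral and takes a value $\nu_{\mc T}$ prime to $d$. So it represents $N$ over $\Z_\ell$ for $\ell\mid d$.

For $\ell\nmid d$ the form $Q^*$ contains a hyperbolic plane, and so represents $N$, unless $\ell=2$ and $n$ is odd. In that case $L_2$ is a sum of hyperbolic planes and $\langle2(-1)^{(n-1)/2}d\rangle$. So $Q^*$ contains $4dxy+(-1)^{(n-1)/2}z^2$, which again represents $N$.

Hence some $L\in\mc T$ has a vector $v\in L^\#$ with $Q^*(v)=N$. We take for $\mc M$ the genus of $L\cap v^\perp$. Uniqueness follows from Witt's theorem.
\end{proof}

\subsection{Step 3: The Kloosterman sums}
Suppose that $\mc M$ admits $d$ and $d'$. Then $dd'$ is a square modulo each prime $\ell\mid N$. For $\ell\nmid c$ define, up to sign,
\begin{equation}\label{angle}
\theta_\ell(d',c):=\frac{4\pi x}\ell,\qquad\text{where }(c\,x\,N'/\ell)^2\equiv dd'\bmod\ell .
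\end{equation}

\begin{lem}\label{kloo}
For all $c$ we have $|H_c(d',d)|\le2^{\omega(N)}\sqrt{(c,N)/N}$. If $(c,N)=1$, then
\[ |H_c(d',d)|\le N^{-1/2}\prod_{\ell\mid N}|2\cos\theta_\ell(d',c)|. \]
If $c=1$ and $(d',N)=1$, then the left side is at least $2^{-1/2}$ times the right side.
\end{lem}

\begin{proof}
Both $\rho$ and $\mk e_{d'}$ are tensor products over the primary parts of $A$, so $\langle\rho(\gamma)^{-1}\mk e_{d'},\mathbf e_\mu\rangle$ is a product of local factors. The factor at $2$, if present, has modulus at most $1$, and exactly $2^{-1/2}$ when $c=1$. The factor at $\ell\mid(c,N)$ has modulus at most $2$.

For $\ell\mid N$ with $\ell\nmid c$, the matrix entries of the Weil representation of $\SL(2,\mathbf F_\ell)$ are
\[ \zeta\,\ell^{-1/2}\,e\bigl(\pm\bar c\,(xQ(\mu')-(\mu,\mu')+yQ(\mu))\bigr), \]
where $|\zeta|=1$ and $\zeta$ does not depend on $\mu,\mu'$. Here $2\pi\bar c\,(\mu,\mu')\equiv\pm\theta_\ell(d',c)$, by the congruences which define $S_d$ and $S_{d'}$. Summing over $\pm\mu'$ gives the modulus $\ell^{-1/2}|2\cos\theta_\ell(d',c)|$, or half of this if $\ell\mid d'$. Finally, the sum over $\gamma$ has at most $c$ terms, and exactly one when $c=1$.
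\end{proof}

\section{Part B: the analytic part}
In this section $F$ satisfies the hypotheses of Theorem~\ref{main}, and it is almost tempered at $p$.

\subsection{Step 1: Decay of the averaged coefficients}
Let $\Gamma=\Sp(n,\Z)$, let $\Gamma_\infty$ be its Siegel parabolic subgroup, and put
\[ \mc R:=\Gamma_\infty\backslash\{Z=X+iY\in\mathbf H_n\mid1\le\det Y\le2\}. \]
Integrals over $\mc R$ and $\Gamma\backslash\mathbf H_n$ are taken with the invariant measure.

\begin{lem}\label{horo}
If $f\ge0$ is a bounded measurable function on $\Gamma\backslash\mathbf H_n$ and $0<\eta<1$, then
\[ \int_{\mc R}f\ll\eta^{-\ve}\|f\|_2+\eta\|f\|_\infty. \]
\end{lem}

\begin{proof}
For $1\le i\le n$ let $V$ run over the primitive integral $n\times i$ matrices modulo $\GL(i,\Z)$. For $i<n$ and $\varphi\geq0$, Siegel's mean value theorem \cite{We} gives
\begin{equation}\label{mv}
\int_{\mc R}\sum_V\varphi(\det Y[V])\asymp\int_0^\infty\varphi(u)\,u^{n/2}\,\frac{du}u .
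\end{equation}
Let $\mc R'\subset\mc R$ be the part where $\det Y[V]\ge\eta$ for all $i$ and $V$. By \eqref{mv} its complement has measure $\ll\eta$. Put $\mc N(Z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}1_{\mc R'}(\gamma Z)$. By unfolding,
\[ \int_{\mc R'}f\ll\|f\|_2\|\mc N\|_2,\qquad\|\mc N\|_2^2\asymp\int_{\mc R'}\mc N. \]
So it suffices to show that the last integral is $\ll\eta^{-\ve}$.

The cosets whose lower left block $C$ has rank $i\ge1$ correspond to pairs $(V,S)$, with $S$ a rational symmetric matrix of size $i$. One has $|\det(CZ+D)|=\nu(S)\,|\det(Z[V]+S)|$, where $\nu(S)$ is the product of the denominators of the elementary divisors of $S$. Also $\sum_{S\bmod1}\nu(S)^{-s}$ converges for $s>i+1$. For these facts see \cite{Maa}.

If $Z$ and $\gamma Z$ both lie over $\mc R$, then $|\det(CZ+D)|\le2$, and so $u:=\det Y[V]\le2$. Fix $Y$ and $V$, and take $s=i+1+\ve$. The mean over $X$ of the number of $S$ that occur is
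\[ \ll\sum_{S\bmod1}\nu(S)^{-s}\int_{\mathrm{Sym}_i(\mathbf R)}\bigl|\det\bigl(X_1+\sqrt{-1}\,Y[V]\bigr)\bigr|^{-s}dX_1\ll u^{-(i+1)/2-\ve}. \]
By \eqref{mv}, each rank $i<n$ therefore contributes $\ll\int_\eta^2u^{(n-i-1)/2-\ve}\,du/u\ll\eta^{-\ve}$. The ranks $0$ and $n$ contribute $O(1)$.
\end{proof}

\begin{prop}\label{decay}
Uniformly for all $\mc M$ with $p\nmid N$ and all $d\geq1$,
\[ g(d)\ll d^{-11/4}(1+d/N)^{n/4}. \]
\end{prop}

\begin{proof}
We may assume that $\mc M$ admits $d$ and that $d\ge p^{8n}$. Choose $t=p^{2j}$ with $j\geq1$ and $t^{4n}\asymp d$. Put
\[ m=\lfloor n/2\rfloor-1,\qquad n'=n-2m\in\{2,3\},\qquad n_*=n(n+1)/2. \]
Fix $L_0=L(M,\mu,d)$. By \S\ref{lat}, $L_{0,p}$ has a basis $\mathbf x_0$ whose first $2m$ vectors lie in $M_p$ and whose Gram matrix has the shape $2T_0=\begin{psmallmatrix}0&1_m\\1_m&0\end{psmallmatrix}\perp *$. Let $O\subset\GL(n,\Q_p)$ be the orthogonal group of the first block.

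Let $\mc K=\GL(n,\Z_p)$, with volume $1$ and principal congruence subgroup $\mc K(t)$. Let $\Lambda$ be the $\Z_p$-module of half-integral symmetric matrices. With $a=\mathrm{diag}(p^j1_m,p^{-j}1_m,1_{n'})\in O$, put
\[ \mc K'=a^{-1}\mc K(t)a\subset\mc K,\qquad\mc L=(t\Lambda)[a],\qquad\Omega=T_0+\mc L, \]
\[ U=\bigl\{\begin{psmallmatrix}1_m&B\\0&1_m\end{psmallmatrix}\perp1_{n'}\bigm|B^t=-B,\ tB\text{ integral}\bigr\}\subset O. \]
Then $t^2\Lambda\subset\mc L\subset\Lambda$ and $[\Lambda:\mc L]=t^{n_*}$. Since $aUa^{-1}\subset\mc K$, the compact group $U$ normalizes $\mc K'$. Both $U$ and $\mc K'$ preserve $\Omega$.

\smallskip
\noindent\textbullet\ \textbf{Smoothing along $U$.}
Let $\mc X_d$ be the space of isometry classes of pairs $(L,\mathbf x)$, where $d_L=d$ and $\mathbf x$ is a basis of $L_p$. Give the fibre over $L$ the $\mc K$-invariant measure of mass $o(L)^{-1}$. Consider the part of $\mc X_d$ where the matrix of $Q$ in the basis $\mathbf x$ lies in $\Omega$. On this part $u\in U$ acts by replacing $\mathbf x$ with $\mathbf xu$, and $L_p$ with the span of $\mathbf xu$. The action preserves the measure, because the measure is induced by a Haar measure on $\GL(n,\Q_p)$.

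Let $b^*$ be the $U$-average of $b$ on this part, and $0$ elsewhere. It is invariant under $\mc K'$, and
\begin{equation}\label{Id}
I(d):=\int_{\mc X_d}|b^*|^2=\int_{\mc X_d}b^*\,\overline b .
\end{equation}

Let $\lambda$ be the distribution of $(yL_0,y_p\mathbf x_0)$, where $y$ runs with its invariant probability measure over $O_M(\Q)\backslash O_M(\mathbf A_f)$, and the orthogonal group $O_M$ acts trivially on $M^\perp$. By Proposition~\ref{avg} the image of $\lambda$ on lattices is $w$. The measure $\lambda$ is invariant under $O$, hence under $U$. Therefore $g(d)=\int b\,d\lambda=\int b^*d\lambda$.

Now convolve $\lambda$ with the Haar probability measure of $\mc K'$, and put $\mc K_0=O\cap\mc K$. The resulting measure has density at most $\max_Lw(L)o(L)/\vol(\mc K_0\mc K')$. The group $\mc K_0\cap\mc K'$ is conjugate in $O$ to $O\cap\mc K(t)$, and $\dim O=m(2m-1)$. So $\vol(\mc K_0\mc K')\asymp t^{m(2m-1)-n^2}$. By Cauchy--Schwarz and Lemma~\ref{weights},
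\begin{equation}\label{e1}
|g(d)|^2\ll d^{\,2-n/2+\ve}(1+d/N)^{n/2}\;t^{\,n^2-m(2m-1)}\,I(d).
\end{equation}

\smallskip
\noindent\textbullet\ \textbf{A Rankin--Selberg integral.}
Let $e_U$ and $e_{\mc K}$ be the averages of $\mathbf m(u)$ over $U$ and $\mc K$. Let $\Pi$ be the average of $\psi(-\tr T_0X)\,\mathbf n(X)$ over the dual lattice $\mc L^\vee$; it keeps exactly the coefficients with $T\in\Omega$. All three are orthogonal projections, and $\Pi$ commutes with $e_U$. Put
\[ G:=e_{\mc K}\Pi e_UF. \]
By \S\ref{smf}, the normalized coefficient of $G$ at $L$ is the mean of $b^*(L,\mathbf x)$ over $\mathbf x$.

The compact group $\mc J=\mathbf m(U)\mathbf n(\mc L^\vee)$ lies in $\mc U(\Q_p)$, and its elements have norm at most $t^2$. So $G$ is fixed by the principal congruence subgroup of level $t^4$. It is also fixed by $\Gamma_\infty$. Thus $G$ is a cusp form on $\Gamma_0(t^4)$, and $\|G\|_\infty\le\|F\|_\infty$.

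Integrate $G\overline F\det Y^k$ over $t^{-4}\mc R$. By unfolding and \eqref{Id}, the result is $\sum_{d'}I(d')W(d'/t^{4n})$, where $W$ is a continuous positive function depending only on $n$ and $k$. All terms are non-negative. Hence $I(d)\ll\int_{t^{-4}\mc R}|G|\det Y^{k/2}$, where $X$ still runs modulo $1$.

Let $f_1(Z)$ be the value of $|G|\det Y^{k/2}$ at $Z/t^4$. It is invariant under $\Gamma^0(t^4)$, which has index $\asymp t^{4n_*}$ in $\Gamma$. Let $f$ be its average over $\Gamma^0(t^4)\backslash\Gamma$. The translations by integral symmetric $S\bmod t^4$ lie in distinct cosets, so
\[ I(d)\ll\int_{\mc R}\sum_{S\bmod t^4}f_1(Z+S)\ll t^{4n_*}\int_{\mc R}f. \]
We have $\|f\|_2\le\|G\|_2$ and $\|f\|_\infty\le\|F\|_\infty$. Lemma~\ref{horo} with $\eta=t^{-n^2}$ now gives
\begin{equation}\label{e2}
I(d)\ll d^{(n+1)/2+\ve}\bigl(\|G\|_2+t^{-n^2}\bigr).
\end{equation}

\smallskip
\noindent\textbullet\ \textbf{The norm of $G$.}
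We have $\|G\|_2\le\|e_{\mc K}\Pi\|\,\|\Pi e_UF\|_2$. The subgroup of integral elements of $\mc J$ has index $t^{n_*+m(m-1)/2}$. For an eigenform, $\|\Pi e_UF\|_2^2=\langle\Pi e_UF,F\rangle$ is at most $\|F\|_2^2$ times the mean of $|\phi|$ over $\mc J$. So \eqref{sph} and \eqref{HC} give
\begin{equation}\label{e3}
\|\Pi e_UF\|_2^2\ll t^{\,2n-n_*-m(m-1)/2+\ve}.
\end{equation}
By linearity this holds for our $F$.

Next, $e_{\mc K}\Pi e_{\mc K}$ is $e_{\mc K}$ composed with the Fourier multiplier $\pi(T)=\vol\{u\in\mc K\mid T[u]\in\Omega\}$. So $\|e_{\mc K}\Pi\|^2\le\max\pi$. The function $\pi$ is invariant under $\mc K$, is periodic modulo $t^2\Lambda$, and has mean $t^{-n_*}$ on $\Lambda$. Its maximum is attained at some $T\in\Omega$.

The upper left block of size $2m$ in $2T$ is congruent to $\begin{psmallmatrix}0&1\\1&*\end{psmallmatrix}$ modulo $p$, so it is unimodular. If the corresponding block of $T'\in\Lambda$ is congruent to it modulo $4p$, then the two blocks are isometric and split off. The complementary block of $T'$, which has size $n'$, is uniformly distributed. Hence $\pi$ attains its maximum on a set of measure $\gg t^{-n'(n'+1)}$, and
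\begin{equation}\label{e4}
\|e_{\mc K}\Pi\|^2\ll t^{\,n'(n'+1)-n_*}.
\end{equation}

\smallskip
We now combine \eqref{e1}--\eqref{e4}; the term $t^{-n^2}$ in \eqref{e2} is negligible. Up to $\ve$, the total exponent of $t$ is
\[ n^2-m(2m-1)+n-n_*+\frac{n'(n'+1)}2-\frac{m(m-1)}4=(n'+1)n-\frac{m(m-1)}4\le4n-\frac{n(n-8)}{16}. \]
Since $t^{4n}\asymp d$, we get
\[ |g(d)|^2\ll d^{\,7/2-(n-8)/64+\ve}(1+d/N)^{n/2}. \]
For $n\ge600$ the exponent of $d$ is less than $-11/2$.
\end{proof}

\subsection{Step 2: A formula for the large coefficients}

\begin{prop}\label{formula}
Suppose that $p\nmid N$, that $\mc M$ admits $d$, and that $N<d\le N^2$. Then
\[ g(d)=\sum_{d'\le N^{4/5}}g(d')\,\Delta(d',d)+O(N^{-4/5+\ve}). \]
\end{prop}

\begin{proof}
Let $h^\flat=h-\sum_{d'\le N^{4/5}}g(d')\mc P_{d'}$. Its normalized coefficients are
\[ g^\flat(l)=g(l)\,1_{l>N^{4/5}}-\sum_{d'\le N^{4/5}}g(d')\Delta(d',l). \]
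We have $|H_c|\ll N^\ve$ and $J_{\kappa-1}(x)\ll x^{\kappa-1}$. So by Proposition~\ref{decay} the last sum is $\ll N^{\ve-(\kappa-1)/10}(l/N)^{(\kappa-1)/2}$, and here $\kappa>300$. For $y\ge1/2$, Proposition~\ref{decay} then gives
\[ y^{\kappa/2}\|h^\flat(\tau)\|\ll N^{\kappa/2+\ve}\sum_l|g^\flat(l)|\,l^{-1/2}e^{-l/N'}\ll N^{\kappa/2-9/5+\ve}. \]
The left side is invariant under $\SL(2,\Z)$, so the bound holds for all $\tau$. Extracting the $d$-th coefficient at height $y=N'/d$, we obtain $g^\flat(d)\ll d^{1/2}N^{-9/5+\ve}\le N^{-4/5+\ve}$.
\end{proof}

\subsection{Step 3: The choice of $N$}
For $N$ suitable for $\mc T_0$, let $\mc M_N$ be the genus given by Lemma~\ref{suit}, and write $g_N$ for $g$. By Proposition~\ref{decay} we can fix an integer $f_1\geq1$ such that, whenever $p\nmid N$,
\begin{equation}\label{f1}
f^3|g_N(d_0f^2)|\le|\beta(\mc T_0)|\qquad\text{for } f>f_1,\ d_0f^2\le N.
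\end{equation}
Put $K=8d_0\,f_1!$ and $C_1=4\pi f_1\sqrt{d_0}$. Given $d$, call an odd prime $\ell$ \emph{good} if $\bigl(\frac{dd_0}\ell\bigr)=1$.

\begin{prop}\label{choice}
There is an integer $R\geq1$ such that the following holds, with $\delta=1/(20R)$, for all large admissible $d$. Suppose we are given
\begin{itemize}
\item distinct good primes $\ell_1,\dots,\ell_R\in(d^\delta,4d^\delta]$;
\item a number $P$ with $C_1\sqrt d\le\ell_1\cdots\ell_RP^3\le8C_1\sqrt d$;
\item sets $\mc A_j\subset(2^{j-1}P,2^jP]$ of good primes $(j=1,2,3)$, each lying in one class modulo $K$, with $\#\mc A_j\ge Pd^{-\delta/4}$.
\end{itemize}
Suppose that all the products $N=\ell_1\cdots\ell_RN_1N_2N_3$ with $N_j\in\mc A_j$ are suitable for $\mc T_0$. Then $|g_N(d)|\gg d^{-1/4}$ for at least one of them.
\end{prop}

\begin{proof}
We fix $R$ at the end. The positive constants $C_2,c_1,c_2$ below do not depend on $R$, and $o(1)$ refers to $d\to\infty$ with $R$ fixed. Let $\mathbf E$ denote the mean over $(N_1,N_2,N_3)$.

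Each $\mc M_N$ admits $d_0$. It also admits $d$, since all primes dividing $N$ are good and $d\equiv d_0\bmod4$ when $n$ is even. For large $d$ we have $p\nmid N$ and $N<d\le N^2$.

\smallskip
\noindent\textbullet\ \textbf{An extremal coefficient.}
The genus $\mc M_N$ admits $d_0f^2$ for every $f$. For $f\le f_1$, the genus $\mc T(\mc M_N,d_0f^2)$ is the same for all our $N$. Indeed, at $\ell\nmid 2d_0f$ it is unimodular of given determinant. At $\ell\mid2d_0f$ it depends only on the square class of $N$ in $\Z_\ell^\times$, and $N$ is fixed modulo $K$.

Let $\beta_f$ be the value of $\beta$ on this genus, so that $\beta_1=\beta(\mc T_0)\ne0$. Choose $f\le f_1$ for which $f^3|\beta_f|$ is largest, and put $d_1=d_0f^2$. Lemma~\ref{weights}(ii) and \eqref{f1} give
\begin{equation}\label{ext}
g_N(d_1)=\beta_f+o(1),\qquad|\beta_f|\ge f_1^{-3}|\beta_1|,\qquad|g_N(d_1c^2)|\le c^{-3}\bigl(|\beta_f|+o(1)\bigr),
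\end{equation}
the last uniformly for $d_1c^2\le N$. Write $\theta_\ell=\theta_\ell(d_1,1)$, where in \eqref{angle} we use one fixed square root of $dd_1$ modulo each $\ell$.

\smallskip
\noindent\textbullet\ \textbf{Claim.} \emph{Let $j\in\{1,2,3\}$. Let $u$ be a fixed integer and let $u_1,\dots,u_R$ be any integers. Unless $u=0$ and $\ell_i\mid u_i$ for all $i$, we have, uniformly in the $u_i$,}
\[ \mathbf E\exp\bigl(\sqrt{-1}\,(u_1\theta_{\ell_1}+\dots+u_R\theta_{\ell_R}+u\theta_{N_j})\bigr)=o(1). \]
Say $j=1$, and fix $N_1$. By \eqref{angle} the exponential equals $e(x\overline{N_2N_3}/q)$. Here $q$ is the product of the primes whose frequency is non-zero, and $x$ is prime to $q$ and independent of $N_2,N_3$. So $d^\delta\le q\ll P^{4/3}$.

The matrix $(e(xyz/q))_{y,z\bmod q}$ has norm $\sqrt q$, and each class modulo $q$ contains $\ll1+P/q$ elements of $\mc A_2$ or $\mc A_3$. Hence the mean over $N_2,N_3$ is
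\[ \ll\frac{\sqrt q\,(1+P/q)}{Pd^{-\delta/4}}\ll d^{\delta/4}\bigl(P^{-1/3}+d^{-\delta/2}\bigr)=o(1), \]
since $P\gg d^{3/20}$. This proves the claim.

\smallskip
\noindent\textbullet\ \textbf{Splitting the formula.}
By Proposition~\ref{formula} and \eqref{Delta},
\[ \frac{\sqrt N\,g_N(d)}{2^{R+4}\pi}=\sum_{d'\le N^{4/5}}\ \sum_{c\ge1}\Psi_{d',c}+o(1),\qquad\Psi_{d',c}:=\frac{\sqrt N}{2^{R+3}}\,g_N(d')H_c(d',d)\,J_{\kappa-1}\Bigl(\frac\xi c\sqrt{\frac{d'}{d_1}}\Bigr). \]
Here $\xi=4\pi\sqrt{dd_1}/N'$ lies in $[(2048f_1)^{-1},1/8]$, so $J_{\kappa-1}(\xi)$ is bounded below independently of $R$. Lemma~\ref{kloo} and Proposition~\ref{decay} give
\begin{equation}\label{dom}
|\Psi_{d',c}|\le D(d',c):=C_2\,d'^{-11/4}\sqrt c\,\min(1,d'/c^2),\qquad\sum_{d',c}D(d',c)<\infty.
\end{equation}
For $(c,N)=1$ this bound may be multiplied by $\prod_{i\le R}|\cos\theta_{\ell_i}(d',c)|$.

Let $\Psi'$ be the sum of the terms with $d'=d_1c^2$, and let $\Psi''$ be the sum of the others. We compare them in the seminorm
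\[ \|\Psi\|^2:=\mathbf E\Bigl(|\Psi|^2\prod_{i\le R}2\cos^2\theta_{\ell_i}\Bigr). \]

In $\Psi'$, the terms with $(c,N)>1$ have $c>d^\delta$, and they contribute $o(1)$ by \eqref{dom}. The other terms all have the angles $\pm\theta_\ell$ and the Bessel factor $J_{\kappa-1}(\xi)$. Since $\sum_{c\ge2}c^{-3}<2^{-1/2}$, Lemma~\ref{kloo} and \eqref{ext} give
\[ |\Psi'|\ge c_1\prod_{\ell\mid N}|\cos\theta_\ell|-o(1). \]
By the claim, the weight $\prod_i2\cos^4\theta_{\ell_i}$ has mean $(3/4)^R+o(1)$, and each $\theta_{N_j}$ becomes equidistributed with respect to this weight. So each of the three events $|\cos\theta_{N_j}|<\sin(\pi/8)$ carries a proportion $1/4+o(1)$ of it. A proportion at least $1/4-o(1)$ avoids all three. Therefore
\begin{equation}\label{lower}
\|\Psi'\|\ge c_2\,(3/4)^{R/2}-o(1).
\end{equation}

Now fix $(d',c)$ with $d'\ne d_1c^2$. Unless $\Psi_{d',c}$ vanishes for all $N$, there are $s_i$ with $s_i^2c^2d_1\equiv d'\bmod\ell_i$. Then $\theta_{\ell_i}(d',c)=\pm s_i\theta_{\ell_i}$, and $s_i\not\equiv0,\pm1\bmod\ell_i$ once $d$ is large. The claim gives
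\[ \|\Psi_{d',c}\|^2\le D(d',c)^2\;\mathbf E\prod_{i\le R}\tfrac12(1+\cos2\theta_{\ell_i})(1+\cos2s_i\theta_{\ell_i})=D(d',c)^2\,2^{-R}+o(1). \]
By \eqref{dom} and dominated convergence,
\begin{equation}\label{upper}
\|\Psi''\|\le2^{-R/2}\sum_{d',c}D(d',c)+o(1).
\end{equation}

We fix $R$ so large that the main term of \eqref{lower} is at least twice that of \eqref{upper}. Then $\|\Psi'+\Psi''\|\gg1$. So $\sqrt N\,|g_N(d)|\gg1$ for some $N$, and $N\asymp\sqrt d$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}
The number $g_N(d)$ is a mean of values of $b$. So whenever Proposition~\ref{choice} applies, some $L\in\mc T(\mc M_N,d)$ has $|b(L)|\gg d^{-1/4}$, that is, $|a_F(L)|\gg d^{\,k/2-(n+2)/4}$. It remains to supply the primes.

Call an admissible $d$ \emph{regular} if
\begin{equation}\label{reg}
\Bigl|\sum_{x<\ell\le2x}\chi(\ell)\Bigl(\frac{dd_0}\ell\Bigr)\Bigr|\le\frac x{2K\log x}
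\end{equation}
for all characters $\chi\bmod K$ and all powers of two $x\in[d^\delta,d]$, the sum being over primes. If $d$ is large and regular, then every reduced class modulo $K$ contains $\gg x/\log x$ good primes from each such interval $(x,2x]$.

Fix a reduced class $\nu\bmod K$ whose square-free members are suitable for $\mc T_0$. Choose the $\ell_i$ in the class $1$, and then choose $P$ to be a power of two. Take $\mc A_1$ in the class $\nu$, and $\mc A_2,\mc A_3$ in the class $1$. Proposition~\ref{choice} shows that $d$ is not a missing discriminant.

\smallskip
\noindent\emph{Proof of} (a). Fix $\chi$ and $x\in[X^\delta,2X]$, and let $E$ be the number of admissible $d\in[X,2X]$ which violate \eqref{reg}. Put $j=2/\delta=40R$. The $j$-th power of the sum in \eqref{reg} is a character sum of length $\ll x^j$, where $x^j\ge X^2$. The squares of the absolute values of its coefficients add up to $\ll x^j$. The characters $\bigl(\frac d\cdot\bigr)$ come from distinct primitive characters of conductor $\ll X$. So the large sieve \cite[Thm.~7.13]{IK} gives
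\[ E\,(x/\log x)^{2j}\ll x^{2j}, \]
and $E\ll(\log X)^{2j}$. Summing over $\chi$, $x$ and dyadic ranges of $d$ proves (a).

\smallskip
\noindent\emph{Proof of} (b). Under (Z), the explicit formula gives
\begin{equation}\label{pnt}
\sum_{x<\ell\le2x}\chi(\ell)\ll x^{\sigma}\log^2(xd)
\end{equation}
for every non-principal character $\chi$ modulo $Kd$. So every large admissible $d$ is regular, and $\#\mk E_F(X)$ is bounded.

Now let $\mc T$ be a fundamental genus whose discriminant $d$ is large and prime to $d_0$. Let $\mc H\subset(\Z/Kd)^\times$ be the group of classes which are $1$ modulo $K$ and squares modulo $d$. Its index is $\ll d^\ve$. By \eqref{pnt}, for $x\ge d^\delta$ each coset contains $\gg x^{1-\ve}$ primes from $(x,2x]$. The primes in $\mc H$ are good, by quadratic reciprocity. Since $(d,d_0)=1$, there is a coset $\nu\mc H$ whose square-free members are suitable for both $\mc T_0$ and $\mc T$. We take the $\ell_i$, $\mc A_2$ and $\mc A_3$ in $\mc H$, and $\mc A_1$ in $\nu\mc H$.

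For each resulting $N$, Lemma~\ref{suit} gives a genus $\mc M'$ of discriminant $N$ with $\mc T(\mc M',d)=\mc T$. By \S\ref{lat}, $\mc M'$ and $\mc M_N$ agree at every $\ell\nmid N$. Their discriminant forms represent $-d/N'$ and $-d_0/N'$ respectively, so they agree at $\ell\mid N$ exactly when $\ell$ is good. Thus they agree at every place except possibly $N_1$. By Hilbert reciprocity and maximality they agree there too.

So $N_1$ is good and $\mc T(\mc M_N,d)=\mc T$. Proposition~\ref{choice} applies and finishes the proof. \qed

\begin{rmk}[On the hypotheses]
The number $600$ comes from Proposition~\ref{decay}, and we have not optimized it. The method says nothing in small degree. Some condition on the Satake parameters is needed in that proposition: for an Ikeda lift, $b$ is constant on each fundamental genus, and $g(d)$ does not decay. The assumption $B_F(\mc T_0)\ne0$ supplies the main term in \eqref{ext}. We do not know how to remove it.
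\end{rmk}

\section{Eigenforms satisfying the hypotheses and an application to Poincar\'e series}

\subsection{Proof of Theorem~\ref{exist}}
We use two known results. Let $F$ run over an orthonormal basis of Hecke eigenforms of $S^n_k$, and write $b_F,\beta_F$ for $b,\beta$.

The first is the asymptotic orthogonality of Poincar\'e series \cite[Thm.~4]{KST}. In our normalization it says that there are $c_k>0$ such that, for fixed $L,L'$ and even $k\to\infty$,
\begin{equation}\label{kst}
c_k\sum_Fb_F(L)\overline{b_F(L')}\longrightarrow\begin{cases}o(L)&\text{if }L\cong L',\\0&\text{otherwise.}\end{cases}
\end{equation}
(To pass to this normalization, take as the index of the Poincar\'e series the lattice of smaller discriminant.)

The second is Andrianov's identity \cite{An}. For $L\in\mc T_0$ and $p\nmid2d_0$,
\begin{equation}\label{andr}
\sum_{L'\subset L,\ [L:L']=p^j}b_F(L')=p^{j(n-1)/2}\,A_j(\alpha)\,b_F(L),
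\end{equation}
where
\[ \sum_{j\ge0}A_j(\alpha)z^j=\frac{q(z)}{(1-z)\prod_i(1-\alpha_iz)(1-\alpha_i^{-1}z)}. \]
Here $q$ is a polynomial which depends only on $p$ and $\mc T_0$ and has no zero in $|z|<1$.

By \eqref{kst}, $\sum_F|\beta_F(\mc T_0)|^2>0$ for large $k$. Let $\mu_k$ be the probability measure on Satake parameters at $p$ which gives $F$ a weight proportional to $|\beta_F(\mc T_0)|^2$. By unitarity these measures live on one compact set. Let $\mu$ be any weak limit of them.

Let $m_j(L')$ be the number of lattices in $\mc T_0$ which contain $L'$ with index $p^j$. Sum \eqref{andr} over $\mc T_0$ with the weights $o(L)^{-1}$, and apply \eqref{kst}. This gives
\[ \int|A_j|^2d\mu=\frac{p^{-j(n-1)}}{\mass(\mc T_0)}\sum_{L'}\frac{m_j(L')^2}{o(L')}=\frac{p^{-j(n-1)}}{\mass(\mc T_0)}\sum_{L\in\mc T_0}\frac1{o(L)}\sum_{L'\subset L,\ [L:L']=p^j}m_j(L'). \]

The inner sum counts pairs $(L_2,L')$ with $L'\subset L\cap L_2$, where $L_2$ is self-dual at $p$ and equals $L$ elsewhere. By the Cartan decomposition of the orthogonal group, there are $\ll(i+1)^np^{i(n-2)}$ such $L_2$ with $[L:L\cap L_2]=p^i$. For each of them there are $\ll p^{(j-i)(n-1)}$ choices of $L'$. So $\int|A_j|^2d\mu$ is bounded independently of $j$.

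It follows that, for $\mu$-almost all $\alpha$, the series $\sum A_j(\alpha)z^j$ converges in $|z|<1$. This forces $|\alpha_i|=1$ for all $i$. Hence the $\mu_k$-measure of the set where $p^{-1}<|\alpha_i|<p$ for all $i$ tends to $1$. In particular it is positive for large $k$. \qed

\subsection{Poincar\'e series}
Lehmer's conjecture says that no Poincar\'e series of weight $12$ and positive index on $\SL(2,\Z)$ vanishes. A Siegel Poincar\'e series of index $T$ is non-zero as soon as $a_F(T)\neq0$ for some cusp form $F$ of the same weight. So Theorems~\ref{main} and~\ref{exist} have the following consequence, in which no hypothesis on a modular form remains.

\begin{cor}
Let $n\ge600$, and fix an even $k$ which is sufficiently large in terms of $n$. For all but $O((\log X)^C)$ of the admissible $d\le X$, there is a non-zero Siegel Poincar\'e series of degree $n$ and weight $k$ whose index has discriminant $d$. If \textup{(Z)} holds, this is true for all but finitely many admissible $d$.
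\end{cor}

\begin{thebibliography}{99}

\bibitem{An} A. N. Andrianov: {\em Quadratic forms and Hecke operators}. Grundlehren Math. Wiss. 286, Springer, 1987, \S4.3.

\bibitem{BD} S. B\"ocherer, S. Das: {\em On fundamental Fourier coefficients of Siegel modular forms}. J. Inst. Math. Jussieu 21 (2022), 2001--2041.

\bibitem{BK} S. B\"ocherer, W. Kohnen: {\em Estimates for Fourier coefficients of Siegel cusp forms}. Math. Ann. 297 (1993), 499--517.

\bibitem{Br} J. H. Bruinier: {\em Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}. Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{CS} J. H. Conway, N. J. A. Sloane: {\em Low-dimensional lattices. IV. The mass formula}. Proc. Roy. Soc. London A 419 (1988), 259--286.

\bibitem{DS} S. Das, A. Sarkar: {\em Statistics of fundamental Fourier coefficients of cusp forms}. arXiv:2611.30687.

\bibitem{Ik} T. Ikeda: {\em On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}. Ann. of Math. 154 (2001), 641--681.

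\bibitem{IK} H. Iwaniec, E. Kowalski: {\em Analytic number theory}. AMS Colloquium Publ. 53, 2004.

\bibitem{JLS} J. J\"a\"asaari, S. Lester, A. Saha: {\em On fundamental Fourier coefficients of Siegel cusp forms of degree $2$}. J. Inst. Math. Jussieu 22 (2023), 1819--1869.

\bibitem{Ki} Y. Kitaoka: {\em Arithmetic of quadratic forms}. Cambridge Tracts in Math. 106, 1993.

\bibitem{KST} E. Kowalski, A. Saha, J. Tsimerman: {\em A note on Fourier coefficients of Poincar\'e series}. Mathematika 57 (2011), 31--40; arXiv:1008.2288.

\bibitem{Maa} H. Maa{\ss}: {\em Siegel's modular forms and Dirichlet series}. Lecture Notes in Math. 216, Springer, 1971.

\bibitem{Mac} I. G. Macdonald: {\em Spherical functions on a group of $p$-adic type}. Publ. Ramanujan Inst. 2, 1971.

\bibitem{Mi} P. Michel: {\em Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman I}. Invent. Math. 121 (1995), 61--78.

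\bibitem{Na} T. Narahara: {\em Prime-discriminant Fourier coefficients of Siegel and Hermitian cusp forms on congruence subgroups}. arXiv:2612.50375.

\bibitem{Sa} A. Saha: {\em Siegel cusp forms of degree $2$ are determined by their fundamental Fourier coefficients}. Math. Ann. 355 (2013), 363--380.

\bibitem{Ve} A. Venkatesh: {\em Sparse equidistribution problems, period bounds and subconvexity}. Ann. of Math. 172 (2010), 989--1094.

\bibitem{Wa} J.-L. Waldspurger: {\em La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}. J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem{WY} H. Wang, S. Yi: {\em An unconditional $5/12$ saving for Fourier coefficients of Siegel cusp forms of degree two}. arXiv:2612.27136.

\bibitem{We} A. Weil: {\em Sur quelques r\'esultats de Siegel}. Summa Brasil. Math. 1 (1946), 21--39.

\bibitem{Zi} C. Ziegler: {\em Jacobi forms of higher degree}. Abh. Math. Sem. Univ. Hamburg 59 (1989), 191--224.

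\bibitem{ERH} {\em Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}. Preprint, arXiv:2612.28560.

\end{thebibliography}
\end{document}
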